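\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\diag}{\mathrm{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title{Four-dimensional algebraic tori without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By work of Voskresenskii and Kunyavskii, stably rational algebraic tori of dimension at most 3 are rational. Lemire extended this to dimension 4, in characteristic zero, apart from 10 undetermined cases. Her proof rests on Hoshi and Yamasaki's computer analysis of the 710 conjugacy classes of finite subgroups of $\GL_4(\Z)$, and on a further enumeration in GAP. We give a short proof by hand which needs only the list of maximal finite subgroups. It also shows that five of the ten undetermined cases are rational.
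\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero. A $k$-variety is \emph{rational} if it is birational over $k$ to an affine space, and \emph{stably rational} if its product with some affine space is rational. Voskresenskii conjectured that the two notions agree for algebraic tori.

The Galois group of $k$ acts on the characters of an $r$-dimensional torus through a finite subgroup of $\GL_r(\Z)$, the \emph{splitting group}, so each dimension presents finitely many cases. Voskresenskii~\cite{Vos67} settled dimension 2 and Kunyavskii~\cite{Kun90} dimension 3. In dimension 4, Hoshi and Yamasaki~\cite{HY17} showed with GAP that 487 of the 710 classes are stably rational. Lemire proved that 477 of these are \emph{hereditarily rational}: all tori attached to the group or to its subgroups are rational.

\begin{theorem}[{\cite[Section 4]{Lem17}}]\label{th:lemire}
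A stably rational $k$-torus of dimension $4$ is hereditarily rational, except possibly when the GAP ID of its splitting group is one of
\begin{gather}
[4,31,3,2],\ [4,31,6,2],\ [4,24,4,6],\ [4,25,4,5],\ [4,25,8,5],\label{eq:five}\\
[4,6,2,11],\ [4,12,4,13],\ [4,13,2,6],\ [4,13,3,6],\ [4,13,7,12].\label{eq:new}
\end{gather}
\end{theorem}

Her method is to identify eight large groups from their matrix generators, prove them hereditarily rational, list their subgroups by machine, and compare the outcome with the tables of~\cite{HY17}. We know of no other proof. The first two cases in~\eqref{eq:five} are still recorded as open in~\cite{Lem26}.

We argue directly from the hypothesis of stable rationality. Let $\bA_n$, $\bD_n$ be the root lattices and $\bA_n^*$, $\bD_n^*$ their duals. Let $W(B_n)$ be the group of signed permutation matrices, and put
$$\Gamma=\{\diag(w,\kappa(w)):w\in W(B_3)\}\cong S_4\times C_2,$$
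where $\kappa(w)$ is the sign of the permutation by which $w$ acts on the three coordinate axes.

\begin{theorem}\label{th:main}
A stably rational $k$-torus of dimension $4$ is hereditarily rational, except possibly when its character lattice and splitting group are
\begin{enumerate}
\item[(i)] $\bA_4^*$, with the alternating group $\Alt_5$ or with $\Alt_5\times\{\pm1\}$;
\item[(ii)] $\bD_4^*$, with $\Gamma$ or one of its two subgroups isomorphic to $S_4$.
\end{enumerate}
\end{theorem}

These are the five classes~\eqref{eq:five}. Thus Theorem~\ref{th:main} contains Theorem~\ref{th:lemire} and removes the exceptions~\eqref{eq:new}.

The main tool is an elementary necessary condition for stable rationality, Lemma~\ref{lem:key}. For a 2-group containing $-1$, it says that the lattice has a permuted basis modulo 2. In $\bD_4$, which is the hardest case, this yields a basis of roots permuted up to sign, and rationality follows. We use neither the list of 710 classes nor any result of~\cite{HY17} or~\cite{Lem17}. The theorems in dimensions 2 and 3 could be quoted, but the same tools prove them quickly and we include the proofs.

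Section 2 collects the facts we quote and proves the necessary conditions. Section 3 constructs the rational tori. Theorem~\ref{th:main} is proved in Section 4, and Section 5 matches its exceptions with their GAP IDs.

\section{Preliminaries}

\subsection{Root lattices}

Let $e_1,\dots,e_n$ be the standard orthonormal basis of $\Z^n$. The lattices $\bA_{n-1}$ and $\bD_n$ consist of the vectors whose coordinate sum is zero, respectively even. Their duals are
$$\bA_{n-1}^*=\Z^n/\Z(1,\dots,1),\qquad \bD_n^*=\Z^n+\Z(\tfrac12,\dots,\tfrac12).$$
The subgroup $W(D_n)\le W(B_n)$ consists of the matrices with an even number of minus signs. We write $\Aut$ for the isometry group. The following list is due to Dade~\cite{Dad65} in rank 4 and is classical in lower rank; see also~\cite{Tah71,CS88}.

\begin{theorem}\label{th:dade}
For $r=2,3,4$, every finite subgroup of $\GL_r(\Z)$ is conjugate to a group of isometries of one of the following lattices:
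\begin{align*}
r=2:\quad&\Z^2;\quad \bA_2^*.\\
r=3:\quad&\Z^3,\ \bA_2\perp\Z;\quad \bD_3,\ \bD_3^*.\\
r=4:\quad&\Z^4,\ \bA_2\perp\bA_2,\ \bA_2\perp\Z^2,\ \bD_3\perp\Z,\ \bD_3^*\perp\Z;\\
&\bA_4^*,\ \bA_4,\ \bA_2\otimes\bA_2,\ \bD_4.
\end{align*}
\end{theorem}

The lattices before the semicolons are orthogonal sums, and their isometries permute the indecomposable summands. For the others we recall the standard data. We have $\Aut(\bA_{n-1})=S_n\times\{\pm1\}$ for $n\ge3$, and $\Aut(\bD_3)=W(B_3)$. The group $\Aut(\bA_2\otimes\bA_2)$ has order 144 and is generated by the isometries of the two factors and their interchange. The group $\Aut(\bD_4)$ is the Weyl group $W(F_4)$, of order 1152. The lattices $\bA_2\otimes\bA_2$ and $\bD_4$ have 18 and 24 minimal vectors. When these are scaled to length 1, the covolumes are $9/16$ and $1/2$.

We also use three facts about small Weyl groups.
\begin{enumerate}
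\item[(W1)] A subgroup of $W(B_2)$ with no nonzero fixed vector contains $-1$.
\item[(W2)] A finite 2-subgroup of $\GL_2(\Z)$ permutes a basis up to sign. Indeed, a Sylow 2-subgroup of $\Aut(\bA_2)$ is generated by $-1$ and the interchange of two simple roots.
\item[(W3)] An involution in $W(F_4)$ is a product of reflections in mutually orthogonal roots~\cite[Lemma 5]{Car72}. Up to $W(F_4)$, signs and order, two orthogonal roots are $(e_1,e_2)$, $(e_1+e_2,e_1-e_2)$ or $(e_1-e_2,e_4)$.
\end{enumerate}

\subsection{Lattices and tori}

From now on we work with \emph{cocharacter} lattices. Let $G$ be a finite group and $N$ a $G$-lattice. A torus \emph{of type} $(N,G)$ is a torus, over any field $k$ of characteristic zero, whose cocharacter lattice is $N$ with $\Gal(\bar k/k)$ acting through a homomorphism to $G$. The homomorphism need not be surjective, although for a suitable $k$ it can be chosen so.

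\begin{defn}
We call the $G$-lattice $N$
\begin{enumerate}
\item \emph{hereditarily rational} if every torus of type $(N,G)$ is rational;
\item \emph{stably rational} if there are finite $G$-sets $X,Y$ and an exact sequence
\begin{equation}\label{eq:res}
0\to\Z[Y]\to\Z[X]\to N\to0;
\end{equation}
\item \emph{imprimitive} if it is a direct sum of at least two nonzero sublattices which $G$ permutes, not necessarily transitively.
\end{enumerate}
\end{defn}

Each property passes to subgroups. A torus of imprimitive type is a product of Weil restrictions of tori whose dimensions are the ranks of the summands. Products and Weil restrictions preserve rationality.

\begin{theorem}[{\cite{EM73}, \cite[Chapter 2]{Vos98}}]\label{th:standard}
\leavevmode
\begin{enumerate}
\item A torus split by a Galois extension with group $G$ is stably rational if and only if its cocharacter lattice is a stably rational $G$-lattice.
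\item If a subtorus $S\subset T$ has a permutation cocharacter lattice, then $T$ is birational to $(T/S)\times\mathbb{A}^{\dim S}$.
\end{enumerate}
\end{theorem}

A one-dimensional torus is rational, being a curve of genus zero with a rational point. So a direct summand of rank one does not affect the stable rationality of a lattice.

\subsection{Necessary conditions for stable rationality}

The first lemma is an application of the Brauer construction for permutation modules. For the group $C_5\rtimes C_4$, essentially the same calculation appears in the proof of~\cite[Proposition 2.2]{GLX26}.

\begin{lemma}\label{lem:key}
Let $N$ be a stably rational $G$-lattice, and let $C=\langle c\rangle$ be a normal subgroup of prime order $p$ with $N^C=0$. Put $N_C=N/(1-c)N$, an $\F_p$-vector space of dimension $\mathrm{rank}(N)/(p-1)$.
\begin{enumerate}
\item Every $p$-subgroup of $G$ permutes a basis of $N_C$.
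\item If $H\le G$ has order prime to $p$, then the $H$-module $N_C$ is the reduction modulo $p$ of an $H$-lattice.
\end{enumerate}
\end{lemma}

\begin{proof}
In~\eqref{eq:res} the fixed set $X^C$ maps to zero. Hence $\Z[Y]\cong\Z[X^C]\oplus Q$, where $Q$ is the kernel of the surjection $\Z[X\setminus X^C]\to N$. As $C$ acts freely on $X\setminus X^C$, Tate cohomology gives $\hat H^0(C,Q)\cong\hat H^{-1}(C,N)=N_C$. Applying $\hat H^0(C,-)$ to the decomposition of $\Z[Y]$, we obtain an isomorphism of $G$-modules
$$\F_p[Y^C]\cong\F_p[X^C]\oplus N_C.$$
Transitive permutation modules of a $p$-group over $\F_p$ are indecomposable, so (1) follows from the Krull--Schmidt theorem.

In (2), the Brauer character of $N_C$ is an ordinary character of $H$ and a difference of two permutation characters. It is therefore afforded by a representation over $\Q$~\cite[Proposition 33]{Ser77}. Any $H$-stable lattice in that representation reduces to $N_C$.
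\end{proof}

The group $W(D_3)\cong S_4$ permutes the four vectors $x_1,\dots,x_4$ of the form $\frac12(\pm1,\pm1,\pm1)$ with an even number of minus signs. This identifies $\bD_3^*$ with $\bA_3^*$ and $W(B_3)$ with $S_4\times\{\pm1\}$. Let $V\le W(D_3)$ be the four-group of diagonal matrices. The next lemma is the classical example of the biquadratic norm one torus~\cite{Vos98}.

\begin{lemma}\label{lem:biquad}
The $V$-lattice $\bD_3$ is not stably rational.
\end{lemma}

\begin{proof}
Since $V$ permutes the $x_i$ regularly, $\bD_3$ is the augmentation ideal $I$ of $\Z[V]$. Suppose $I$ has a resolution~\eqref{eq:res}. As $H_0(V,\Z[Y])$ is torsion-free, $H_1(V,\Z[X])$ maps onto $H_1(V,I)=H_2(V,\Z)=\Z/2$. But a fixed point of $X$ maps to $I^V=0$, and the contribution of an orbit with cyclic stabiliser $C$ factors through $H_1(C,I)=H_2(C,\Z)=0$.
\end{proof}

Let $X$ be a $G$-set of size $2n$, and let $\iota$ be a fixed-point-free involution of $X$ commuting with $G$. Labelling the orbits of $\iota$ as $\{\pm e_1\},\dots,\{\pm e_n\}$ defines a homomorphism $G\to W(B_n)$. We write $\bD(X,\iota)$ for $\bD_n$ with this action.

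\begin{lemma}\label{lem:iota}
Whether $\bD(X,\iota)$ is stably rational does not depend on $\iota$.
\end{lemma}

\begin{proof}
Let $L\subset\Z[X]$ be the sublattice of vectors with even coordinate sum. It maps onto $\bD(X,\iota)$, and the kernel has the permuted basis $\{x+\iota x\}$. By Theorem~\ref{th:standard}, $\bD(X,\iota)$ is stably rational exactly when $L$ is.
\end{proof}

\section{Families of rational tori}

The second assertion below is due to Voskresenskii and Klyachko~\cite{VK85}. The proof is the idea of Florence~\cite{Flo}, written as rational interpolation.

\begin{prop}\label{prop:An}
The lattice $\bA_{n-1}^*$ is hereditarily rational for $S_n$. If $n=2m+1$ is odd, it is hereditarily rational for $S_n\times\{\pm1\}$.
\end{prop}

\begin{proof}
Let $T$ be given by $(\pi,\varepsilon):\Gal(\bar k/k)\to S_n\times\{\pm1\}$. Let $K$ and $F$ be the \'etale algebras of degrees $n$ and 2 defined by $\pi$ and $\varepsilon$. If $\varepsilon=1$, then $T=R_{K/k}(\Gm)/\Gm$ is open in $\PP(K)$.

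Let $n=2m+1$, and let $\theta_1,\dots,\theta_n\in\bar k$ be the conjugates of a generator of $K$. Regard $\PP^m$ as the space of polynomials of degree at most $m$ up to scalars, and consider
$$\PP^m\times\PP^m\dashrightarrow\Gm^n/\Gm,\qquad(f,g)\mapsto\bigl(f(\theta_i)/g(\theta_i)\bigr)_i.$$
If $(f,g)$ and $(f',g')$ have the same image, then $fg'-\lambda f'g$ has $2m+1$ roots for some $\lambda\ne0$, and so vanishes. The map is thus injective on coprime pairs, and is birational since the dimensions agree. Interchanging $f$ and $g$ inverts the image. Hence the map descends to a birational map $R_{F/k}(\PP^m)\dashrightarrow T$.
\end{proof}

\begin{cor}[Voskresenskii]\label{cor:two}
Every torus of dimension $2$ is rational.
\end{cor}

\begin{proof}
In Theorem~\ref{th:dade}, $\Z^2$ is imprimitive with summands of rank one, and Proposition~\ref{prop:An} covers $\bA_2^*$.
\end{proof}

\begin{lemma}\label{lem:reduce}
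Let $r\le4$, and suppose that stably rational tori of dimension less than $r$ are rational. A stably rational $G$-lattice $N$ of rank $r$ is hereditarily rational if it is imprimitive or if $N^G\ne0$.
\end{lemma}

\begin{proof}
If $N$ is imprimitive with summands of rank at most 2, use Corollary~\ref{cor:two}. In the remaining cases a torus $T$ of type $(N,G)$ has a one-dimensional direct factor or contains $\Gm$. Either way $T$ is birational to $T'\times\mathbb{A}^1$ for a torus $T'$, which is stably rational and hence rational.
\end{proof}

\begin{prop}\label{prop:coprime}
Let $N$ be a faithful $G$-lattice of rank $4$, where $|G|=3\cdot2^m$. If $G$ has a normal subgroup $C=\langle c\rangle$ of order $3$ with $N^C\ne0$, then $N$ is hereditarily rational.
\end{prop}

\begin{proof}
Let $T$ be of type $(N,G)$. The sublattice $N^C$ has rank 2 and defines a subtorus $S$. The generic fibre of $T\to T/S$ is an $S$-torsor. Its class is killed by 3, because $1+c+c^2$ defines a homomorphism $T\to S$ which is the cube map on $S$. It is also killed by $2^m$, because $S$ splits over an extension of degree dividing $2^m$. So $T$ is birational to $S\times T/S$, and Corollary~\ref{cor:two} applies.
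\end{proof}

Let $\Gamma_2=\Gamma\cap(W(B_2)\times W(B_2))$, a Sylow 2-subgroup of $\Gamma$. The next proposition accounts for the cases~\eqref{eq:new}. Its substitution amounts to removing a norm from the conic equation in~\cite[Section 6]{Lem17}.

\begin{prop}\label{prop:gamma}
The $\Gamma_2$-lattice $\bD_4$ is hereditarily rational.
\end{prop}

\begin{proof}
Over $\bar k$, the function field of a torus $T$ of this type is generated by the monomials in $t_1,\dots,t_4$ with exponent in $\bD_4^*$. Put
$$v=(t_3t_4)^{1/2}\,\frac{t_2^{1/2}+t_2^{-1/2}}{t_1^{1/2}+t_1^{-1/2}}
=\Bigl(\frac{t_1t_3t_4}{t_2}\Bigr)^{1/2}\,\frac{1+t_2}{1+t_1},\qquad v'=\frac{v}{t_3}.$$
The second expression shows that $t_1,t_2,v,v'$ generate the field. The group $\Gamma_2$ is generated by the sign changes of $e_1$, $e_2$, $e_3$ and by the element which interchanges $e_1,e_2$ and negates $e_4$. By the first expression, these send $(v,v')$ to
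$$(v,v'),\quad(v,v'),\quad(v',v),\quad(1/v',1/v).$$
So each of the pairs $(t_1,t_2)$ and $(v,v')$ is permuted up to inversion, and $T$ is birational to a product of two tori of dimension 2.
\end{proof}

\section{Hereditarily rational tori in dimensions 3 and 4}

Throughout this section $G$ is a group of isometries of one of the lattices $N$ of Theorem~\ref{th:dade}, and \emph{the $G$-lattice $N$ is stably rational}.

\subsection{Tori of dimension 3}

\begin{prop}[Kunyavskii]\label{prop:three}
If $N$ has rank $3$, it is hereditarily rational.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:reduce} we may assume that $N^G=0$ and that $N$ is not imprimitive. Then $N$ is $\bD_3$ or $\bD_3^*$, and $G\le S_4\times\{\pm1\}$. The image $\bar G\le S_4$ fixes no $x_i$, since $G$ would permute the other three up to sign. Nor is $\bar G$ generated by a double transposition, since $(12)(34)$ permutes the basis $x_1,x_2,x_1+x_3$ up to sign. So $4$ divides $|\bar G|$, and $G$ is a 2-group or contains $\Alt_4$. Let $P\le W(B_2)\times\{\pm1\}$ be a Sylow 2-subgroup of $G$. In both cases $N^P=0$. As $S_4$ acts faithfully on $N/2N\cong\F_2^3$, Lemma~\ref{lem:key}(1) shows that $-1\notin G$.

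The map $\varphi(a_1,a_2,a_3)=(a_1+a_2,a_1-a_2,2a_3)$ normalises $W(B_2)\times\{\pm1\}$ and carries $\bD_3^*$ onto $\bD_3$. If $G=P$, we may therefore take $N=\bD_3^*$. If $G\ge\Alt_4$, Lemma~\ref{lem:biquad} forces $N=\bD_3^*$.

By (W1), the projection $P_1\le W(B_2)$ of $P$ contains $-1$. As $-1\notin P$, we get $\diag(-1,-1,1)\in P$, and $P$ is the graph of a nontrivial character $\chi$ of $P_1$ with $\chi(-1)=1$. Let $s$ interchange $e_1$ and $e_2$. Then $(s,-1)\notin P$, since otherwise $\varphi P\varphi^{-1}\ge V$, against Lemma~\ref{lem:biquad}. As $W(B_2)/\{\pm1\}$ is a four-group, it follows that $\ker\chi=P_1\cap\langle-1,s\rangle$. This says that $P\le W(D_3)=S_4$. Hence $G\le S_4$, and Proposition~\ref{prop:An} applies.
\end{proof}

\subsection{Tori of dimension 4}

Lemma~\ref{lem:reduce} is now available for $r=4$.

\begin{prop}\label{prop:A4}
If $N=\bA_4$, then $N$ is hereditarily rational, or $G$ is $\Alt_5$ or $\Alt_5\times\{\pm1\}$.
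\end{prop}

\begin{proof}
Let $\bar G$ be the image of $G$ in $S_5$. If $\bar G$ fixes a letter $j$, then $G$ permutes the basis $\{e_i-e_j:i\ne j\}$ up to sign, so $N$ is imprimitive. If $\bar G$ has orbits of sizes 2 and 3, Proposition~\ref{prop:coprime} applies.

Otherwise $\bar G$ is transitive, and we may index the letters by $\Z/5$ so that $G$ contains $c:i\mapsto i+1$. Then $\bar G$ lies in the dihedral group $\{i\mapsto\pm i+j\}$, or contains $i\mapsto2i$, or equals $\Alt_5$.

In the first case we use, as in~\cite[Section 4]{Lem17}, an isomorphism $\bA_4^*\to\bA_4$, namely $e_i\mapsto e_{i+1}-e_{i-1}$. It commutes with $c$ and anticommutes with $i\mapsto-i$, so Proposition~\ref{prop:An} applies. In the second case, the map $\sum n_ie_i\mapsto\sum in_i$ identifies $N_{\langle c\rangle}$ with $\F_5$, and an element of $G$ of order 4 normalising $\langle c\rangle$ acts on it by $\pm2$. This contradicts Lemma~\ref{lem:key}(2). The third case gives the two stated groups, because $\Alt_5$ is perfect.
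\end{proof}

For the two remaining lattices we begin with the prime 3. Let $\omega$ be a primitive cube root of unity.

\begin{lemma}\label{lem:3}
Let $N$ be $\bA_2\otimes\bA_2$ or $\bD_4$. Then $9$ does not divide $|G|$. If $G$ has a normal subgroup $C$ of order $3$, then $N$ is hereditarily rational.
\end{lemma}

\begin{proof}
A subgroup of order 9 would act on $\Q N$ as $\langle\omega\rangle\times\langle\omega\rangle$ on an orthogonal sum $\Q(\omega)\oplus\Q(\omega)$. Put $c=(\omega,\omega)$ and $\sigma=(\omega,1)$. By Lemma~\ref{lem:key}(1), $\sigma$ acts trivially on $N_{\langle c\rangle}\cong\F_3^2$. So the projection $(1-c)^{-1}(1-\sigma)$ preserves $N$, and $N$ is an orthogonal sum of two plane lattices. Such a sum has at most 12 minimal vectors, a contradiction.

Now let $G=C\rtimes P$ with $P$ a 2-group. By Proposition~\ref{prop:coprime} we may assume $N^C=0$, so that $N$ is a $\Z[\omega]$-module. Its minimal vectors form three or four regular hexagons, which generate sublattices $L_i$ lying in distinct $\Q(\omega)$-lines. Scale the minimal length to 1. For $i\ne j$ the covolume of $L_i\oplus L_j$ is at most $(\sqrt3/2)^2=3/4$, less than twice that of $N$. Hence $N=L_i\oplus L_j$, and $N$ is imprimitive as soon as $P$ stabilises a pair $\{L_i,L_j\}$.

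If there are three $L_i$, such a pair exists because $P$ is a 2-group. If there are four, their images are the four lines of $N_C\cong\F_3^2$. By Lemma~\ref{lem:key}(2) and (W2), $P$ stabilises a pair of these lines.
\end{proof}

From here until the end of Proposition~\ref{prop:D4}, let $N=\bD_4$, and let $U$ be the plane $2N^*/2N$ in $N/2N$. If two roots $\alpha,\beta$ of $N$ are congruent modulo $2N$, the vectors $(\alpha\pm\beta)/2\in N$ have squared lengths adding up to 2, so $\alpha=\pm\beta$. No root lies in $2N^*$. Thus \emph{the $12$ pairs of roots $\pm\alpha$ correspond bijectively to the $12$ elements of $N/2N$ outside $U$}. In particular only $\pm1\in W(F_4)$ act trivially on $N/2N$.

The next lemma is an elementary counterpart, over $\Z$, of a $p$-adic lifting theorem of Weiss~\cite{Wei88}.

\begin{lemma}\label{lem:roots}
A $2$-subgroup $P\le G$ containing $-1$ permutes, up to sign, a basis of $N$ consisting of roots.
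\end{lemma}

\begin{proof}
By Lemma~\ref{lem:key}(1), $P$ permutes a basis $B$ of $N/2N$. If $B$ meets $U$, then the span of $B\setminus U$ contains a $P$-fixed vector $b_0\notin U$. Indeed, either $B\setminus U$ has three elements and $P$ fixes one of them, or it spans a complement to $U$, in which $P$ fixes a nonzero vector. Adding $b_0$ to the elements of $B\cap U$, we may assume that $B$ avoids $U$.

Then $B$ lifts to four roots which $P$ permutes up to sign. They span a sublattice of odd index and of covolume at most $(\sqrt2)^4=4$. Since $N$ has covolume 2, the index is 1.
\end{proof}

Put $z=\diag(-1,-1,1,1)$. Its centraliser in $W(F_4)$ is $W(B_2)\times W(B_2)$, since each eigenspace of $z$ meets $N^*$ in $\Z^2$.

\begin{lemma}\label{lem:gamma}
Let $P\le G$ be a subgroup of $W(B_2)\times W(B_2)$ with $z\in P$, $-1\notin P$ and $N^P=0$. Then $P\le\Gamma_2$, after interchanging $e_3$ and $e_4$ if necessary.
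\end{lemma}

\begin{proof}
Let $X_1=\{\pm e_1,\pm e_2\}$ and $X_2=\{\pm e_3,\pm e_4\}$, and let $P_2$ be the second projection of $P$. By (W1), $-1\in P_2$. Squares in $W(B_2)$ are $\pm1$, and $P$ contains neither $-1$ nor $-z$. So $P_2$ has exponent 2 and is abelian.

We claim that if $g=(w,u)\in P$ fixes $e_1$, then $u$ has a fixed point in $X_2$. Suppose not. Let $\iota$ act as $-1$ on $X_1$ and as $u$ on $X_2$. This is a fixed-point-free involution commuting with $P$, so $N'=\bD(X_1\cup X_2,\iota)$ is a stably rational $P$-lattice by Lemma~\ref{lem:iota}. In the coordinates $e_1,e_2,e_3',e_4'$ of $N'$ we have
$$z=\diag(-1,-1,1,1),\qquad g=\diag(1,\epsilon,-1,-1),\quad\epsilon=\pm1.$$

If $\epsilon=-1$, the group $\langle z,g\rangle$ preserves the decomposition $N'=\bD_3\oplus\Z(e_3'-e_4')$ and acts on $\bD_3$ as $V$. This contradicts Lemma~\ref{lem:biquad}.

If $\epsilon=1$, then $zg=-1$ on $N'$, and Lemma~\ref{lem:roots}, applied to $N'$, gives a basis of roots permuted up to sign. One of them must involve both coordinate planes. Applying $z$, we see that up to sign the basis contains both $e_i\pm e_j'$ for some $i\le2<j$. If an element of $P$ moved the axis of $e_j'$, the other two basis vectors would be $e_l\pm e_m'$ with $m\ne j$. But $e_1+e_2$ is not in the span of four such roots. So $P$ preserves each orbit of $u$ on $X_2$. As $-1\in P_2$, this forces $u=-1$. Then $zg=-1$ on $N$, which is excluded. The claim is proved.

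Let $H$ be the stabiliser of $e_1$ in $P$. By the claim, its second projection is a group contained in $\{1,\diag(1,-1),\diag(-1,1)\}$. So $H$ fixes $e_3$ or $e_4$, say $e_4$. The stabiliser $H\cup zH$ of the axis of $e_1$ then fixes $e_4$, and it has index at most 2 in $P$. Since $-1\in P_2$, there is a second coset, and it negates $e_4$. Thus $P\le\Gamma_2$.
\end{proof}

\begin{prop}\label{prop:D4}
If $N=\bD_4$, then $N$ is hereditarily rational, or $G$ is conjugate to $\Gamma$ or to one of its two subgroups isomorphic to $S_4$.
\end{prop}

\begin{proof}
Let $P$ be a Sylow 2-subgroup of $G$. By Lemmas~\ref{lem:reduce} and~\ref{lem:3}, we may assume that $N^G=0$, and that either $G=P$ or $G=P\langle\sigma\rangle$ with $\langle\sigma\rangle$ a non-normal subgroup of order 3.

Let $E$ be the kernel of
$$W(F_4)\to\GL(N^*/N)\times\GL(N/2N^*)\cong S_3\times S_3.$$
The kernel of the first component is $W(D_4)$, which acts on $N/2N^*$ through $S_4\to S_3$. So $E$ consists of the elements of $W(D_4)$ which permute the axes trivially or by a double transposition. Its elements other than $\pm1$ have trace zero. Since $E$ acts trivially on $U$ and on $(N/2N)/U$,
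\begin{equation}\label{eq:square}
(g-1)(h-1)=0\quad\text{on }N/2N\qquad(g,h\in E).
\end{equation}
Put $G_0=G\cap E$, a normal subgroup of $G$ contained in $P$. By~\eqref{eq:square}, its image $\bar G_0$ in $\GL(N/2N)$ is elementary abelian. We first show:
\begin{quote}
$(*)$ If $G\ne P$, then $\bar G_0$ contains a four-group whose three involutions are conjugate under $\sigma$.
\end{quote}
The subgroup $G_0\langle\sigma\rangle$ is normal in $G$, because $G/G_0\le S_3\times S_3$. As $\langle\sigma\rangle$ is not normal, $\sigma$ does not centralise $G_0$. Having odd order, it does not centralise $G_0$ modulo $\pm1$ either, so it moves some $x\in\bar G_0$. The three conjugates of $x\cdot\sigma x\sigma^{-1}$ are the required involutions.

\smallskip
\emph{Case 1: $-1\in G$.} By Lemma~\ref{lem:key}(1), $P$ permutes a basis of $N/2N$. If $G\ne P$, the three involutions in $(*)$ have fixed spaces of equal dimension, and hence the same cycle type on this basis. They are then the three double transpositions, which contradicts~\eqref{eq:square}. So $G=P$, and $N$ is imprimitive by Lemma~\ref{lem:roots}.

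\smallskip
\emph{Case 2: $G_0=1$.} By $(*)$, $G=P$, so $G$ embeds in $C_2\times C_2$. As $N^G=0$ and $-1\notin G$, the group $G$ has order 4 and its characters on $\Q N$ are $a,a,b,ab$, where $a,b,ab$ are the nontrivial ones. Thus $G=\langle-s_\alpha,-s_\beta\rangle$ for two commuting reflections. Since $z\in E$ and $s_\alpha s_\beta\notin E$, (W3) lets us take $\alpha=e_1-e_2$ and $\beta=e_4$. Then $G$ permutes the basis $e_1+e_3$, $e_2+e_3$, $e_3+e_4$, $e_3-e_4$ up to sign, and $N$ is imprimitive.

\smallskip
\emph{Case 3: $-1\notin G$ and $G_0\ne1$.} Averaging traces shows that $N^{G_0}$ has rank $4/|G_0|$. If $G\ne P$, then $(*)$ gives $|G_0|=4$, and $\sigma$ acts trivially on the rank one lattice $N^{G_0}$. So $N^P=N^G=0$, whether or not $G=P$.

Choose an involution in $G_0$ which is central in $P$. It has trace zero, and the product of reflections in the third pair of (W3) is not in $E$. So after conjugation the involution is $z$, and Lemma~\ref{lem:gamma} lets us assume $P\le\Gamma_2$. If $G=P$, Proposition~\ref{prop:gamma} finishes the proof.

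Otherwise $G_0=E\cap\Gamma_2=V\times\{1\}$. The eigenspaces of this group are the four axes, so $\sigma$ permutes the first three axes cyclically and fixes $e_4$. Hence $\sigma\in\Gamma$, and $\Alt_4=G_0\langle\sigma\rangle\le G\le\Gamma$. Of the five groups between $\Alt_4$ and $\Gamma\cong S_4\times C_2$, the groups $\Alt_4$ and $\Alt_4\times C_2$ fix $e_4$. The other three are those in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorems~\ref{th:dade} and~\ref{th:standard}, the cocharacter lattice $N$ is one of the nine lattices of rank 4, and it is stably rational for the splitting group $G$. The first five lattices are imprimitive, so Lemma~\ref{lem:reduce} applies. Propositions~\ref{prop:An}, \ref{prop:A4} and~\ref{prop:D4} treat $\bA_4^*$, $\bA_4$ and $\bD_4$. On passing to character lattices, their exceptions become (i) and (ii).

Finally let $N=\bA_2\otimes\bA_2$. The Sylow 3-subgroup of $\Aut(N)$ is normal, so by Lemma~\ref{lem:3} we may assume that $G$ is a 2-group. Let $\alpha_1,\alpha_2$ be simple roots of $\bA_2$. The interchange of these roots in either factor, the interchange of the factors, and $-1$ generate a group of order 16, which is a Sylow 2-subgroup of $\Aut(N)$. It permutes the basis $\{\alpha_i\otimes\alpha_j\}$ up to sign, so $N$ is imprimitive.
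\end{proof}

\section{The exceptional tori}

It remains to translate (i) and (ii) into the labels of Theorem~\ref{th:lemire}. Only this translation, and the count below, take data from~\cite{HY17,Lem17}.

The lattice $\bA_4^*$ is written $J_{X_5}$ in~\cite{Lem17}, where the two groups in (i) are labelled $[4,31,3,2]$ and $[4,31,6,2]$.

For (ii), take the basis $\frac12(e_1-e_2-e_3+e_4),e_1,e_2,e_3$ of $\bD_4^*$. In this basis, the four generators of $[4,25,8,5]$ printed in~\cite[Section 6]{Lem17} are the maps sending $(e_1,e_2,e_3,e_4)$ to
\begin{gather*}
(-e_1,-e_3,-e_2,-e_4),\qquad(e_2,e_3,-e_1,e_4),\\
(-e_1,-e_2,e_3,e_4),\qquad(e_1,-e_2,-e_3,e_4).
\end{gather*}
These generate $\Gamma$. The classes $[4,24,4,6]$ and $[4,25,4,5]$ are listed in~\cite[Section 4]{Lem17} as subgroups of this group, and they are isomorphic to $S_4$ by~\cite[Table 7]{HY17}. They are therefore the two other groups in (ii).

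So the exceptions in Theorem~\ref{th:main} are exactly~\eqref{eq:five}, and Theorem~\ref{th:lemire} follows. Of the 487 stably rational classes counted in~\cite{HY17}, the other 482 are hereditarily rational. They consist of Lemire's 477 classes, her eight maximal groups among them, and the five classes~\eqref{eq:new}. We do not know whether the tori in~\eqref{eq:five} are rational.

\end{document}
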